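\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Y}{\mathcal Y}
\newcommand{\A}{\mathcal A}
\newcommand{\Cau}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\bK}{\mathbf K}
\newcommand{\bb}{\mathbf b}
\newcommand{\bm}{\mathbf m}
\newcommand{\wn}{\mathsf w}
\newcommand{\eps}{\varepsilon}
\newcommand{\dr}{\operatorname{dr}}
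\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\title{Global well-posedness of the Weil--Petersson\\
Langevin equation for Jordan curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The diffusion reversible for the SLE welding law solves a stochastic equation
on circle homeomorphisms whose drift depends on the conformal welding of the
current state. Uniqueness was known only among solutions having the SLE law
at every time. We prove that the equation is globally well posed in law from
every H\"older Jordan curve, including the circle, for all real values of the
central charge and the weight. The solutions form a strong Markov family that
depends continuously on the initial curve. From an arbitrary Jordan curve we
construct a solution as a function of one white noise on the enclosed domain,
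and we show that every solution which is conformally removable at almost all
times has the same law. The proof attaches the noise to material points and
estimates the linearized Beltrami coefficient in area-weighted $L^p$ spaces
with a decreasing exponent.
\end{abstract}

\section{Introduction}

We study the Cauchy problem for the Langevin dynamics of the Loewner energy.
The noise is the Weil--Petersson Brownian motion on circle homeomorphisms, and
the drift is computed from the conformal map obtained by welding the current
state. Building on \cite{C1}, Cai \cite{C2} obtained a solution from a
Dirichlet form, as a diffusion reversible for the SLE welding law. He then
proved that it is the only solution whose marginals all equal that law
\cite{C3}. Both results depend on the equilibrium measure. They do not treat
the equation started from a given curve, even from the circle, and they cover
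only the parameters that come from SLE.

The difficulty is that the drift is a nonlocal function of a rough state.
Already the driftless flow fails to be quasisymmetric \cite{AMT10}, so the
usual stability theory of the Beltrami equation does not apply. In addition, a
small displacement shifts the high modes of the noise by many wavelengths,
which makes it hard to compare two solutions driven by the same Fourier modes.
We therefore compare solutions through a noise that moves with the domain, and
we measure their difference with the Euclidean area of the current domain.

The driftless diffusion is due to Malliavin \cite{Mal}. The gradient drift
belongs to the programme of Airault and Malliavin \cite{AM} on unitarizing
measures for the Virasoro algebra, whose integration-by-parts formula was
proved for SLE weldings by Baverez and Jego \cite{BJ}. Fang \cite{F02,F04}
treated the circle flow and equations with a prescribed drift. Airault,
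Malliavin and Thalmaier \cite{AMT10} constructed the driftless motion of Jordan
curves. Their conformal martingales and two-point estimates, and the versions
with drift in \cite[Sections~5--6]{C2}, are the model for our
Section~\ref{sec:cutoff}. Rotating the noise to compare solutions is a
classical device on path space \cite{Dri}. Decreasing exponents are familiar
from transport equations with exponentially integrable divergence
\cite{Des,CJMO}. The new ingredient is the stability estimate of
Section~\ref{sec:linear}, whose constants do not depend on the curve.

\subsection{The equation}

Let $\D$ be the unit disk and $\D^*$ the exterior disk. As in \cite{C2}, let
$\Y$ be the Polish space of triples $y=(h,f,g)$ of the following kind. The maps
$f$ and $g$ are conformal on $\D$ and $\D^*$, and continuous and injective on
the closures. The map $h$ is an orientation-preserving homeomorphism of $S^1$,
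and
\[
 f=g\circ h\ \text{ on }S^1,\qquad g(z)=z+O(1/z)\ \text{ at }\infty .
\]
The topology is uniform convergence of $h$, $h^{-1}$, $f$ and $g(z)-z$. The
Jordan domain $\Omega=f(\D)$ always lies in $2\D$.

Call $y$ \emph{rigid} if no other triple has the same $h$. The non-rigid
triples form an analytic set, and a conformally removable curve gives a rigid
triple. Let $\Y_H$ be the Borel set of triples for which $g|_{S^1}$ is H\"older
continuous with some exponent. It contains all quasicircles. Its elements are
removable, hence rigid, by the Jones--Smirnov theorem \cite{JS}; see
\cite[Lemma~7.3]{C2}.

Fix $c,\lambda\in\R$. With $\mathcal S$ the Schwarzian derivative, put
\begin{align}
 R_f(z)&=\Bigl(\frac{f'(z)}{f(z)-f(0)}\Bigr)^2-\frac1{z^2}
        -\frac{f''(0)}{f'(0)\,z},\notag\\
 Q_f(z)&=\frac c{12}\,\mathcal Sf(z)+\lambda R_f(z)=\sum_{n\geq2}t_nz^{n-2},
 \qquad
 B_f(\theta)=2\im\sum_{n\geq2}\frac{t_ne^{in\theta}}{n^3-n}.\label{eq:drift}
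\end{align}
Let $(e_j)$ enumerate $\sqrt{2/(n^3-n)}\cos n\theta$ and
$\sqrt{2/(n^3-n)}\sin n\theta$ for $n\geq2$.

A \emph{solution from $y\in\Y$} consists of independent Brownian motions $W^j$
on a filtered space and a progressively measurable process
$y_t=(h_t,f_t,g_t)$ in $\Y$ with $y_0=y$. We require that $h_t$ be continuous in
$t$ and that the continuous lift $\Psi_t$ of $h_t^{-1}\circ h_0$ satisfy
\begin{equation}\label{eq:main}
 \Psi_t(\theta)=\theta+\sqrt2\sum_j\int_0^te_j(\Psi_u(\theta))\,dW^j_u
 +\int_0^tB_{f_u}(\Psi_u(\theta))\,du
\end{equation}
for each $\theta\in\R$. The solution is \emph{rigid} if $y_t$ is rigid for
almost every $(t,\omega)$. Its \emph{law} is the joint law of $(y_\cdot,W)$.

\subsection{Well-posedness}

\begin{theorem}\label{thm:main}
Let $c,\lambda\in\R$. There is a family of laws $(\PP_y)_{y\in\Y}$ with the
following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
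\item For every $y\in\Y$, $\PP_y$ is the law of a solution from $y$ with paths
in $C([0,\infty),\Y)$.
\item Every rigid solution from $y$ agrees at almost every time with a
continuous solution that has the same $h$ and $W$ and has law $\PP_y$.
\item If $y\in\Y_H$, then every solution from $y$ is continuous, remains in
$\Y_H$ at all times, and has law $\PP_y$.
\item The map $y\mapsto\PP_y$ is weakly continuous on $\Y_H$. Under these laws
$(y_t)$ is a strong Markov process on $\Y_H$.
\end{enumerate}
\end{theorem}

No invariant measure is used, and nothing is assumed about the marginals of a
solution. In particular the theorem covers $c<25$.

\subsection{Construction from white noise}

The law $\PP_y$ arises as a strong limit. In Section~\ref{sec:material} we
define smooth planar flows $Z^\eps_t$ in which the noise and the drift act only
where the conformal radius of the current domain exceeds $\eps$. All these
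flows are driven by the same complex space-time white noise $\wn$ on the
initial domain $\Omega_0$.

\begin{theorem}\label{thm:strong}
For every $y=(h_0,f_0,g_0)\in\Y$ and $T<\infty$, the flows $Z^\eps$ converge in
probability as $\eps\downarrow0$, uniformly on $[0,T]\times\C$. The restriction
of the limit $Z_t$ to $\partial\Omega_0$ is injective and H\"older continuous,
with H\"older inverse. There is a continuous solution from $y$, adapted to
$\wn$, such that
\[
 g_t=Z_t\circ g_0,\qquad f_t(0)=Z_t(f_0(0)).
\]
\end{theorem}

We define $\PP_y$ as the law of this solution.

\subsection{The SLE diffusion}

For $0<\kappa\leq4$ take $c=1+6(\sqrt\kappa/2+2/\sqrt\kappa)^2$ and
$\lambda=1$. Let $\nu^Y$ be the law of the SLE welding triple, and let
$(T^Y_t)$ be the semigroup of the reversible diffusion of
\cite[Theorem~1.4]{C2}.

\begin{corollary}\label{cor:sle}
For $0<\kappa\leq4$ and $\nu^Y$-almost every $y$, the SLE-reversible diffusion
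started from $y$ has law $\PP_y$. If $\kappa<4$, the family
$(\PP_y)_{y\in\Y_H}$ is reversible for $\nu^Y$. For bounded continuous $F$, the
function $y\mapsto\E_yF(y_t)$ is then a version of $T^Y_tF$ that is defined and
continuous at every point of $\Y_H$.
\end{corollary}

We do not prove pathwise uniqueness with respect to the Fourier noise $W$. For
$y\notin\Y_H$, we do not exclude non-rigid solutions with a law other than
$\PP_y$.

Section~\ref{sec:cutoff} introduces the cutoff flows and proves their
tightness. Section~\ref{sec:linear} proves the stability estimate.
Section~\ref{sec:final} deduces the two theorems and the corollary.

\section{Cutoff flows}\label{sec:cutoff}

We first express the noise and the drift as Beltrami coefficients. We then cut
them off near the curve and study the resulting smooth flows, in the plane and
on the circle.

Constants $C$ may depend on $c$, $\lambda$, a time horizon $T$, and the drift
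bound $M$ introduced below. They do not depend on the cutoff or on the initial
triple unless this is stated. For a continuous semimartingale $N$ with
absolutely continuous characteristics, $\dr N$ is the modulus of its drift
density and $\vol N=(d\langle N,\overline N\rangle/dt)^{1/2}$.

\subsection{Beltrami coefficients and the noise}

Let $dA$ be area, $dA_H=(1-|z|^2)^{-2}dA$, and let $d$ be hyperbolic distance,
with $d(0,\rho)=\log\frac{1+\rho}{1-\rho}$. A ball of radius $\rho$ has
$A_H$-measure $O(e^\rho)$. The Cauchy transform
$\Cau m(w)=\frac1\pi\int m(\zeta)(w-\zeta)^{-1}dA(\zeta)$ satisfies
$\bar\partial\Cau m=m$ and
\begin{equation}\label{eq:beurling}
 \|\nabla\Cau m\|_{L^p(\C)}\leq Cp\,\|m\|_{L^p(\C)},\qquad 2\leq p<\infty .
\end{equation}
If $m$ is bounded and supported in $2\overline\D$, then $\Cau m$ is
log-Lipschitz. See \cite{AIM} for these facts.

For $m\in L^p(\D)$ with $2<p<\infty$, set
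\[
 Y^m(z)=\Cau m(z)-z^2\,\overline{\Cau m(1/\bar z)},\qquad
 v^m(\theta)=2\im\bigl(e^{-i\theta}\Cau m(e^{i\theta})\bigr).
\]
Then $\bar\partial Y^m=m$, $Y^m(e^{i\theta})=ie^{i\theta}v^m(\theta)$, and
\begin{equation}\label{eq:Ybound}
 \|Y^m\|_\infty+\|Y^m\|_{W^{1,p}(\D)}\leq C_p\|m\|_{L^p(\D)} .
\end{equation}
The Fourier coefficients of $v^m$ vanish for $|n|\leq1$, and
$v^m_{-n}=\frac1{i\pi}\int mz^{n-2}\,dA$ for $n\geq2$.

Call $m$ \emph{harmonic} if $\overline m/(1-|z|^2)^2$ is holomorphic. In that
case $Y^m(0)=0$. Since $\int(1-|z|^2)^2|z|^{2n-4}dA=2\pi/(n^3-n)$, we have
\[
 B_f=v^{b_f},\qquad b_f=-\tfrac12(1-|z|^2)^2\,\overline{Q_f}.
\]
The distortion theorems bound $b_f$ on $|z|\geq1/2$, and the maximum principle
for $Q_f$ bounds it inside. So $|b_f|\leq M_0=M_0(c,\lambda)$. By
\eqref{eq:Ybound} and bounded convergence, $f\mapsto B_f$ is continuous from
locally uniform to uniform convergence.

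The orthogonal projection $P$ of $L^2(A_H)$ onto harmonic coefficients has
kernel
\[
 K(z,z')=\frac3\pi\,\frac{(1-|z|^2)^2(1-|z'|^2)^2}{(1-\bar zz')^4}.
\]
It commutes with the action of M\"obius maps on Beltrami coefficients, and
\[
 \int|K(z,\cdot)|\,dA_H=3,\qquad \int|K(z,\cdot)|^2\,dA_H=3/\pi .
\]
A \emph{white noise} on a complex Hilbert space is a cylindrical Brownian
motion whose coordinates are independent complex Brownian motions of variance
$t$. Let $\xi$ be one on $L^2(A_H)$. Expanding $P\xi$ in the basis
$(1-|z|^2)^2\bar z^{n-2}$ gives
\begin{equation}\label{eq:noise}
 v^{\sqrt\pi P\xi_t}=\sqrt2\sum_je_jW^j_t ,
\end{equation}
with independent real Brownian motions $W^j$. Every family $W$ arises in this
way after adjoining independent noise on $\ker P$.

\subsection{The planar equation}

Fix $(h_0,f_0,g_0)\in\Y$ and $\Omega_0=f_0(\D)$. Let $\cH=H^4_0(\Omega_0;\C)$
and $\cO=\{\mu\in\cH:\|\mu\|_\infty<1\}$. For $\mu\in\cO$, extended by zero, let
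$Z(x)=x+O(1/x)$ be the principal solution of $\bar\partial Z=\mu\,\partial Z$.
It is a diffeomorphism of $\C$, with Jacobian $J$. Put $\Omega=Z(\Omega_0)$ and
$g=Z\circ g_0$. Let $f:\D\to\Omega$ be conformal with $f(0)=Z(f_0(0))$ and
$f(1)=Z(f_0(1))$. This defines a triple in $\Y$. We also write
\[
 U=f^{-1}\circ Z:\Omega_0\to\D,\qquad
 e=\partial U/\overline{\partial U},\qquad r(z)=(1-|z|^2)|f'(z)| .
\]
The map $U\circ f_0$ is a quasiconformal self-map of $\D$ fixing $0$ and $1$.
Its boundary values are $h^{-1}\circ h_0$, and $\psi$ denotes their lift with
$\psi(0)=0$. With $\delta(w)=\dist(w,\partial\Omega)$, Koebe's theorems give
\begin{equation}\label{eq:koebe}
 \delta\circ f\leq r\leq4\,\delta\circ f,\qquad r(z)\leq e^{2d(z,z')}r(z').
\end{equation}

Fix a smooth $\vartheta:[0,\infty)\to[0,1]$ that vanishes on $[0,1]$ and equals
$1$ on $[2,\infty)$, and put $\phi_\eps=\vartheta(\cdot/\eps)$. A \emph{cutoff}
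is a convex combination $\phi$ of two such functions. For each $k$, the
function $r^k\phi^{(k)}(r)$ is bounded uniformly in $\phi$. Set
\[
 \eta=\phi(r),\qquad \mathsf T=\eta P\eta .
\]
The operator $\mathsf T$ depends on $\mu$. It has norm at most $1$ on
$L^2(A_H)$ and at most $3$ on $L^\infty$.

Let $q_t$ be a progressively measurable field on $\D$ with $|q|\leq M$. A
\emph{cutoff flow} is a solution in $\cO$ of the It\^o equation
\begin{equation}\label{eq:cutoff}
 d\mu=(1-|\mu|^2)\,\bar e\;(dm)\circ U,\qquad
 dm=\mathsf T\bigl(\sqrt\pi\,d\xi+q_t\,dt\bigr),\qquad\mu_0=0 .
\end{equation}

We check that the coefficients are regular. Put
\[
 \cR(\mu)=\|\mu\|_{H^4}^2+\bigl\||\mu|^2/(1-|\mu|^2)\bigr\|_{H^4}^2,
 \qquad\cO_N=\{\cR\leq N\}.
\]
On $\cO_N$ the maps $Z$ are uniformly bi-Lipschitz and the maps $U$ are
uniformly quasiconformal. For a fixed cutoff, $\eta$ and $\eta\circ U$ are
therefore supported in fixed compact subsets of $\D$ and $\Omega_0$. By the
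Ahlfors--Bers theorem \cite{AB} and interior elliptic estimates, $Z$ is a
holomorphic and $U$ a real-analytic function of $\mu$ with values in
$H^5_{\rm loc}$. Their derivatives of each order are bounded on $\cO_N$. The
same holds for $f$ on compact sets, because
$f(z)=\frac1{2\pi i}\oint Z\,dU/(U-z)$ along a fixed large contour in
$\Omega_0$. Hence the coefficients of \eqref{eq:cutoff} are smooth maps into
$\cH$, or into Hilbert--Schmidt operators with values in $\cH$, with bounded
derivatives on each $\cO_N$. The equation has a unique solution until $\cR$
explodes.

Transport $dm$ to the plane by
$d\widetilde m\circ f=(f'/\overline{f'})\,dm$ on $\Omega$, and set
$d\widetilde m=0$ elsewhere.

\begin{lemma}\label{lem:planar}
A cutoff flow does not explode, and it satisfies
\begin{equation}\label{eq:planar}
 dZ=(dV)\circ Z,\qquad V=\Cau\widetilde m .
\end{equation}
For $w\in\Omega$, $k\geq0$, and every kernel $L\in L^1(\Omega)$,
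\begin{align}
 \dr\nabla^k\widetilde m(w)+\vol\nabla^k\widetilde m(w)
   &\leq C_k\,\delta(w)^{-k},\label{eq:local}\\
 \Bigl(\vol\int L\,\widetilde m\,dA\Bigr)^2
   &\leq16\pi\int_\Omega|L|^2\delta^2\,dA.\label{eq:variance}
\end{align}
If $\phi=0$ on $[0,\eps]$, then $\sup_{t\leq T}\|Z_t\|_{C^k(3\D)}$ and
$\sup_{t\leq T}\sup_{3\D}1/J_t$ have moments of all orders, with bounds
depending only on $\eps$, $k$, $M$ and $T$.
\end{lemma}

\begin{proof}
We have $d\mu=(1-|\mu|^2)(\overline{\partial Z}/\partial Z)\,
d\widetilde m\circ Z$. The differential of $\mu\mapsto Z$ in this direction is
$(\Cau\,d\widetilde m)\circ Z$. The martingale part of $\mu$ is complex linear
in $\xi$, and $\mu\mapsto Z$ is holomorphic. So there is no It\^o correction,
and \eqref{eq:planar} follows.

For \eqref{eq:local}, use M\"obius invariance to assume $w=f(0)$. Near $z=0$
every $z$-derivative of $K(z,z')$ is $O((1-|z'|^2)^2)$. Koebe's theorems
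control the derivatives of $f/f'(0)$ and of $\log r$. This gives
\eqref{eq:local}. For \eqref{eq:variance}, write
\[
 \int L\,d\widetilde m\,dA=\int(L\circ f)\,(f')^2(1-|z|^2)^2\,dm\,dA_H ,
\]
and use $\|\mathsf T\|_{L^2\to L^2}\leq1$ and \eqref{eq:koebe}.

Finally, $d\widetilde m$ is supported where $\delta\geq\eps/4$. By
\eqref{eq:local}, all spatial derivatives of $V$ have deterministically bounded
drift and volatility. Thus $Z$ is the flow of diffeomorphisms generated by $V$,
and the moment bounds are the standard ones \cite[Sections~4.5--4.6]{Kun}. They
keep $\cR(\mu_t)$ finite on bounded time intervals.
\end{proof}

\subsection{Two-point estimates and tightness}

\begin{lemma}\label{lem:holder}
Let $x_0\in\Omega_0$ and $\Gamma=\partial\Omega_0\cup\{x_0\}$. There is
$\alpha=\alpha(T,M)>0$ such that every cutoff flow satisfies
\begin{equation}\label{eq:holder}
 H^{-1}|x-x'|^{1/\alpha}\leq|Z_t(x)-Z_t(x')|\leq H|x-x'|^\alpha
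 \qquad(x,x'\in\Gamma,\ t\leq T).
\end{equation}
The random constants $H$ form a tight family, uniformly in the cutoff, in $q$,
in $x_0$ and in the initial triple.
\end{lemma}

\begin{proof}
Take distinct $x,x'\in\Gamma$ with $x'\in\partial\Omega_0$. Put $w=Z_t(x)$,
$w'=Z_t(x')$ and $\Delta=w-w'$. Then $d\Delta=\int L\,d\widetilde m\,dA$ with
\[
 |L(\zeta)|=\frac{|\Delta|}{\pi|\zeta-w|\,|\zeta-w'|}.
\]
On the disk $|\zeta-w'|\leq2|\Delta|$, the $L^1$ norm of $L$ is at most
$C|\Delta|$, and we apply \eqref{eq:local} with $k=0$. Outside it we apply
\eqref{eq:variance} and $\delta(\zeta)\leq|\zeta-w'|$. With
$D=\log(16/|\Delta|)>1$, this gives $(\vol\Delta)^2\leq C|\Delta|^2D$. The
log-Lipschitz bound gives $\dr\Delta\leq C|\Delta|D$. The martingale part of
$\Delta$ is conformal, so $dD=-\re(d\Delta/\Delta)$ and
\[
 \dr D+(\vol D)^2\leq CD .
\]

Let $\ell\geq D_0/4$ and stop when $|D-D_0|$ reaches $\ell$. Until then
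$D\leq5\ell$. For a small $T_0=T_0(M)$, the drift contributes at most $\ell/2$
on $[0,T_0]$, and the exponential martingale inequality gives
\begin{equation}\label{eq:tail}
 \PP\Bigl(\sup_{t\leq T_0}|D_t-D_0|>\ell\Bigr)\leq2e^{-30\ell}.
\end{equation}

Choose $2^{-j}$-nets $\Gamma_j\subset\Gamma$ with at most $C4^j$ points, and let
$u\geq0$. Apply \eqref{eq:tail} with $\ell=D_0/4+j/10+u$ to all pairs in
$\Gamma_j\cup\Gamma_{j+1}$, for all $j\geq0$. Outside an event of probability
$Ce^{-30u}$, all these pairs satisfy, for $t\leq T_0$,
\[
 C^{-1}e^{-u-j/10}|x-x'|^{5/4}\leq|Z_t(x)-Z_t(x')|
 \leq Ce^{u+j/10}|x-x'|^{3/4}.
\]
Let $x_j\in\Gamma_j$ be nearest to a point $x\in\Gamma$. Summing along the
chain gives $|Z_t(x)-Z_t(x_j)|\leq Ce^u2^{-0.6j}$.

Now let $x,x'\in\Gamma$ be at distance $\rho$. Taking $2^{-j}\asymp\rho$ gives
the upper bound $Ce^u\rho^{0.6}$. Whenever $2^{-j}\leq\rho/4$ we also have
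\[
 |Z_t(x)-Z_t(x')|\geq C^{-1}e^{-u}2^{-0.15j}\rho^{5/4}-Ce^u2^{-0.6j}.
\]
Choose $2^{-0.45j}$ to be a small multiple of $e^{-2u}\rho^{5/4}$. This gives
the lower bound $C^{-1}(e^{-u}\rho)^{5/3}$, and proves \eqref{eq:holder} on
$[0,T_0]$ with $\alpha=1/2$.

For general $T$, repeat the argument on each interval $[kT_0,(k+1)T_0]$,
conditionally on the past and with the set $Z_{kT_0}(\Gamma)$. Then compose the
estimates.
\end{proof}

\begin{corollary}\label{cor:tight}
The triples of cutoff flows with $|q|\leq M$, started in a compact subset of
$\Y$, are tight in $C([0,T],\Y)$. If they start from a fixed point of $\Y_H$,
every weak limit takes values in $\Y_H$ at all times.
\end{corollary}

\begin{proof}
By \eqref{eq:local}, each process $Z_t(x)$ has bounded drift and volatility.
Combine this with \eqref{eq:holder} for $x_0=f_0(0)$. The pairs
$(g_t|_{S^1},f_t(0))$ are then tight. In every limit, at all times, $g_t|_{S^1}$
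is injective and winds around $f_t(0)$. By Rad\'o's theorem
\cite[Theorem~2.11]{Pom}, the triple is a continuous function of such a pair,
since $f(1)=g(h_0(1))$. The last assertion follows from $g_t=Z_t\circ g_0$ and
\eqref{eq:holder}.
\end{proof}

\subsection{The boundary equation}

\begin{lemma}\label{lem:boundary}
Consider a cutoff flow with cutoff $\phi_\eps$ and harmonic $q$, and define $W$
by \eqref{eq:noise}. For each $\theta$, the process $\psi=\psi_t(\theta)$
satisfies
\begin{equation}\label{eq:boundary}
 d\psi=\sqrt2\sum_j\bigl(e_j(\psi)-e_j(0)\bigr)dW^j
 +\bigl(v^{q_t}(\psi)-v^{q_t}(0)\bigr)dt+dE .
\end{equation}
Here $\dr E+\vol E\leq\varpi(\eps/|f_t'(0)|)$, for a bounded deterministic
function $\varpi$ with $\varpi(0+)=0$.
\end{lemma}

\begin{proof}
For small bounded $m$, let $w^m$ be the quasiconformal self-map of $\D$ with
coefficient $m$ that fixes $0$ and $1$. Let $\psi^m$ be its boundary lift.
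Expand
\[
 w^{sm}=z+sY_1+s^2Y_2+O(s^3),\qquad
 \psi^{sm}=\theta+s\,u^m+s^2\mathfrak B(m,m)+O(s^3),
\]
with $\mathfrak B$ symmetric and real bilinear. The fields $Y_1,Y_2$ vanish at
$0$ and $1$. They solve $\bar\partial Y_1=m$ and
$\bar\partial Y_2=m\,\partial Y_1$, with boundary conditions
$\re(\bar zY_1)=0$ and $2\re(\bar zY_2)=-|Y_1|^2$. Apply \eqref{eq:Ybound} with
$p=6$ and $p=3$, and the H\"older bound for the Schwarz integral. This gives
\begin{equation}\label{eq:second}
 \|u^m\|_\infty\leq C\|m\|_{L^6(\D)},\qquad
 \|\mathfrak B(m,m')\|_\infty\leq C\|m\|_{L^6(\D)}\|m'\|_{L^6(\D)} .
\end{equation}
We extend $u$ and $\mathfrak B$ to $L^6$ by continuity. For harmonic $m$ we have
$Y^m(0)=0$, so $u^m=v^m-v^m(0)$.

Changing $\mu$ to $\mu'$ replaces $U$ by $w^{m}\circ U$, where
$m\circ U=e\,(\mu'-\mu)/(1-\bar\mu\mu')$. This expression is holomorphic in
$\mu'$, so its quadratic term makes no It\^o contribution. Hence
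\[
 d\psi=u^{dm}(\psi)+
 \mathbf E\,\mathfrak B(\sqrt\pi\,\mathsf T\zeta,\sqrt\pi\,\mathsf T\zeta)(\psi)\,dt,
\]
where $\mathbf E$ averages over an independent copy $\zeta$ of $\xi_1$.

Suppose first that $\mathsf T$ is replaced by $P$. The field $P\zeta$ has
constant variance, so it lies in $L^6(\D)$, and its law is rotation invariant.
Rotating $m$ by $\beta$ changes $\psi^m(\theta)$ to
$\psi^m(\theta+\beta)-\psi^m(\beta)$. The continuous periodic function
$\mathbf E\,\mathfrak B(P\zeta,P\zeta)$ is therefore additive, hence zero. By
\eqref{eq:noise}, the remaining terms are those displayed in
\eqref{eq:boundary}.

To bound the effect of the cutoff, put
\[
 \epsilon(z)=\int|1-\eta(z)\eta(z')|\,|K(z,z')|\,dA_H(z')\leq3 .
\]
Then $|(\mathsf T-P)q|\leq M\epsilon$ and
$\mathbf E|(\mathsf T-P)\zeta|^2\leq C\epsilon$. By \eqref{eq:koebe}, $\eta=1$
on a disk whose radius tends to $1$ as $\eps/|f'(0)|\to0$, uniformly in $f$.
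Bounded convergence and \eqref{eq:second} finish the proof.
\end{proof}

\section{The linearized equation}\label{sec:linear}

This section compares two cutoff flows driven by the same noise on $\Omega_0$.
We join them by a one-parameter family of flows and estimate the derivative
along that family.

\subsection{Material coordinates}\label{sec:material}

Let $j=\operatorname{Jac}U/(1-|U|^2)^2$. Define a unitary map
$\Lambda_\mu:L^2(\Omega_0,dA)\to L^2(A_H)$ by
$(\Lambda_\mu\varphi)\circ U=e\,j^{-1/2}\varphi$. If $\wn$ is a white noise on
$L^2(\Omega_0)$, then $d\xi=\Lambda_{\mu_t}d\wn$ defines a white noise on
$L^2(A_H)$, and conversely. Put
\[
 \bK(x,x')=\overline{e(x)}\,\eta(U(x))\,K(U(x),U(x'))\,\eta(U(x'))\,e(x'),
 \qquad \bb=\bar e\;b_f\circ U .
\]

Let $\eps,\eps'>0$, and let $\beta_t$ be a progressively measurable field on
$\Omega_0$ with $|\beta|\leq2M_0$. For $s\in[0,1]$, use the cutoff
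$(1-s)\phi_\eps+s\phi_{\eps'}$ and solve
\begin{equation}\label{eq:material}
\begin{aligned}
 d\mu^s&=(1-|\mu^s|^2)\,d\bm,\qquad\mu^s_0=0,\\
 d\bm(x)&=\sqrt\pi\int_{\Omega_0}\bK(x,\cdot)\,j^{1/2}\,d\wn
 +\Bigl(\int_{\Omega_0}\bK(x,\cdot)\,j\,(\bb+s\beta_t)\,dA\Bigr)dt ,
\end{aligned}
\end{equation}
where $\bK$, $j$ and $\bb$ are evaluated at $\mu^s_t$. These coefficients are as
regular as those of \eqref{eq:cutoff}. The solution is a cutoff flow with
$q\circ U=e\,(\bb+s\beta)$ and $M=3M_0$, so it is global.

For $s=0$ the equation is autonomous, with $q=b_f$. Its flow is the flow
$Z^\eps$ of Theorem~\ref{thm:strong}, and its law depends only on $\eps$ and the
initial triple. We write $Z^{(s)}$ for the flow of $\mu^s$, so that
$Z^{(0)}=Z^\eps$.

\begin{proposition}\label{prop:stability}
Fix the initial triple and $T$. Along any sequence of data
$(\eps,\eps',\beta)$ with
\[
 \max(\eps,\eps')\to0,\qquad\E\int_0^T\!\!\int_{\Omega_0}|\beta_t|\,dA\,dt\to0,
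\]
we have $\E\sup_{t\leq T}\|Z^{(1)}_t-Z^{(0)}_t\|_{L^\infty(\C)}\to0$.
\end{proposition}

\subsection{Variation of the coefficients}

Let $\gamma_z$ be a M\"obius self-map of $\D$ with $\gamma_z(0)=z$. Define
\[
 \A\varphi(z)=\|\varphi\circ\gamma_z\|_{L^3(\D,dA)}
 =\Bigl(\int|\varphi(\zeta)|^3\cosh^{-4}\bigl(\tfrac12d(z,\zeta)\bigr)
   \,dA_H(\zeta)\Bigr)^{1/3}.
\]
It follows that
\begin{equation}\label{eq:Aslow}
 \A\varphi(z')\leq Ce^{2d(z,z')/3}\A\varphi(z),\qquad
 \int|K(z,\cdot)|\,|\varphi|\,dA_H\leq C\A\varphi(z).
\end{equation}
The measure $r^2dA_H=|f'|^2dA$ corresponds to $J\,dA$ on $\Omega_0$ and to area
on $\Omega$.

\begin{lemma}\label{lem:average}
For $p\geq30$, the operator $\A$ is bounded on $L^p(r^2dA_H)$, uniformly in
$f$.
\end{lemma}

\begin{proof}
Jensen's inequality for the finite measure $e^{-3d(z,\cdot)/2}dA_H$ gives
\[
 \A\varphi(z)^p\leq C_p\int|\varphi(\zeta)|^p
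 e^{-(3/2+p/6)d(z,\zeta)}\,dA_H(\zeta).
\]
Multiply by $r(z)^2\leq e^{4d(z,\zeta)}r(\zeta)^2$ and integrate in $z$. The
remaining factor is at most $e^{-5d/2}$, which is integrable.
\end{proof}

In the next lemma the cutoff $\phi$ is fixed, and a dot denotes the derivative
in a direction $\dot\mu\in\cH$. Write
\[
 a=\frac{\dot\mu}{1-|\mu|^2},\qquad\dot Z=\Xi\circ Z,\qquad
 G=|\nabla\Xi|\circ f .
\]
Then $\Xi=\Cau(\bar\partial\Xi)$ and $|\bar\partial\Xi|\circ Z=|a|$. By
\eqref{eq:beurling}, and by H\"older's inequality on $2\D$,
\begin{equation}\label{eq:Xi}
 \|\nabla\Xi\|_{L^p(\C)}\leq Cp\,\|a\|_{L^p(J\,dA)},\qquad
 \|\dot Z\|_\infty\leq C\|a\|_{L^{30}(J\,dA)} .
\end{equation}

\begin{lemma}\label{lem:variation}
For $x\in\Omega_0$ and $z=U(x)$,
\begin{align}
 \bigl\|(\bK(x,\cdot)j^{1/2})^{\textstyle\cdot}\bigr\|_{L^2(\Omega_0)}
 +\bigl\|(\bK(x,\cdot)j)^{\textstyle\cdot}\bigr\|_{L^1(\Omega_0)}
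 &\leq C(G+\A G)(z),\label{eq:varK}\\
 |\dot\bb(x)|&\leq C(G+\A G)(z)
 +C\,\frac{|\Xi(f(z))-\Xi(f(0))|}{|f(z)-f(0)|},\label{eq:varb}
\end{align}
where the last term is omitted if $z=0$.
\end{lemma}

\begin{proof}
\emph{Normalization.} The quantities $\bK$, $j$ and $\bb$ do not change when
$U$ is followed by a M\"obius map, provided that the marked point of $R_f$ is
carried along. We may therefore assume that $U(x)=0$, with the marked point at
some $z_0\in\D$. For the same reason we may add any M\"obius vector field to
$Y=\dot U\circ U^{-1}$. So we take $Y=Y^\nu$, where $\nu=\bar\partial Y$
satisfies $|\nu|\leq G$.

Put
\[
 I=\A G(0),\qquad H(z)=\frac{\re(\bar zY(z))}{1-|z|^2}.
\]
The numerator of $H$ vanishes on $S^1$. By \eqref{eq:Ybound} and Hardy's
inequality,
\begin{equation}\label{eq:YI}
 \|Y\|_\infty+\|\nabla Y\|_{L^3(\D)}+\|H\|_{L^3(\D)}\leq CI .
\end{equation}
Since $Z=f\circ U$, the holomorphic function $X=\dot f/f'$ equals
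$(\Xi\circ f)/f'-Y$. Adding a constant to $\Xi$ only translates $\Omega$, so we
may assume $\Xi(f(0))=0$. Morrey's inequality and Koebe's theorem then give
\begin{equation}\label{eq:X}
 |X|\leq CI\quad\text{on }\{|z|\leq7/8\}.
\end{equation}
Differentiating $Y=(\Xi\circ f)/f'-X$ at zero, we get
$|\nabla Y(0)|\leq CI_0$, where $I_0=G(0)+I$.

\emph{The kernel.} Let $z'=U(x')$. The logarithmic derivatives of
$\partial U(x')$ and $\operatorname{Jac}U(x')$ are $O(|\nabla Y(z')|)$. That of
$\partial Z(x')$ is $O(G(z'))$, and that of $1-|U(x')|^2$ is $-2H(z')$. Note
that $r\circ U=|\partial Z/\partial U|\,(1-|U|^2)$. Consequently the logarithmic
derivatives of $e$, $j$ and $r\circ U$ at $x'$ are bounded by a multiple of
\[
 F(z')=G(z')+|\nabla Y(z')|+|H(z')| .
\]
The same bound holds for the derivative of $\eta\circ U$. At $x'=x$ we have
$F(0)\leq CI_0$. The logarithmic derivative of $K(U(x),U(x'))$ is
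$-4H(z')+4\overline{Y(0)}z'$. For $\sigma\in\{1/2,1\}$ we conclude that
\[
 \bigl|(\bK(x,x')j(x')^\sigma)^{\textstyle\cdot}\bigr|
 \leq C(1-|z'|^2)^2\,j(x')^\sigma\,(I_0+F(z')).
\]
Now $j\,dA(x')=dA_H(z')$, and $\|F\|_{L^3(\D)}\leq CI$ by \eqref{eq:YI}. This
proves \eqref{eq:varK}.

\emph{The drift.} The variation of the Schwarzian is
$X'''+2X'\mathcal Sf+X(\mathcal Sf)'$. By \eqref{eq:X}, the Schwarzian part of
$\dot\bb(x)$ is $O(I_0)$. This includes the motion $Y(0)$ of the point and the
change of the phase $e(x)$.

With the marked point at $z_0$, the term $R_f$ becomes
\[
 R=\Bigl(\frac{f'}{f-f(z_0)}\Bigr)^2
   -(\gamma')^2\Bigl(\frac1{\gamma^2}+\frac{\varkappa}{\gamma}\Bigr),
\]
where
\[
 \gamma(z)=\frac{z-z_0}{1-\bar z_0z},\qquad
 \varkappa=(1-|z_0|^2)\frac{f''(z_0)}{f'(z_0)}-2\bar z_0 .
\]
Here $|\varkappa|\leq4$ and $\dot z_0=Y(z_0)$.

Suppose $|z_0|\leq1/2$. On the circle $|z|=3/4$, Koebe's theorems,
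\eqref{eq:YI} and \eqref{eq:X} give $R=O(1)$ and $\dot R=O(I)$. Both functions
are holomorphic inside this circle, so the contribution to $\dot\bb(x)$ is
$O(I_0)$.

Suppose $|z_0|>1/2$. Up to a constant factor, the first term of $R$ contributes
to $\bb(x)$ the bounded quantity
\[
 \frac{\overline{\partial Z(x)}}{\partial Z(x)}\cdot
 \frac{r(U(x))^2}{\overline{(Z(x)-f(z_0))}^{\,2}} .
\]
Its logarithmic derivative is at most $CI_0$ plus twice the quotient in
\eqref{eq:varb}. The second term of $R$ and its $z$-derivative are
$O((1-|z_0|)^2)$ at $z=0$. Its variation there is at most
\[
 C(1-|z_0|)\,|Y(z_0)|+C(1-|z_0|)^2\,|\dot\varkappa| .
\]
To bound $\dot\varkappa$, normalize $\Xi$ to vanish at $f(z_0)$ instead. On the
hyperbolic unit ball around $z_0$, the argument for \eqref{eq:X} gives
$|X|\leq C(1-|z_0|)\A G(z_0)+CI$. Cauchy's estimates and \eqref{eq:Aslow} yield
\[
 |\dot\varkappa|\leq C\A G(z_0)+\frac{CI}{1-|z_0|}\leq\frac{CI}{1-|z_0|}.
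\]
So the second term also contributes $O(I_0)$. This proves \eqref{eq:varb}.
\end{proof}

\subsection{The Jacobian and a moment inequality}

The weight $J$ in \eqref{eq:Xi} changes with time, at a rate that is not bounded
uniformly in the cutoff. That rate is, however, exponentially integrable.

\begin{lemma}\label{lem:jacobian}
For a cutoff flow there is, at each time, a function $\rho\geq0$ on $\Omega$
such that
\[
 \frac{\dr J}J+\Bigl(\frac{\vol J}J\Bigr)^2\leq\rho\circ Z
 \quad\text{on }\Omega_0,\qquad
 \int_\Omega e^{\rho/C_0}\,dA\leq C_0 ,
\]
where $C_0$ depends only on $M$.
\end{lemma}

\begin{proof}
By \eqref{eq:planar},
\[
 \frac{dJ}J=\Bigl(2\re d\,\partial V
 +d\langle\partial V,\overline{\partial V}\rangle
 -d\langle\widetilde m,\overline{\widetilde m}\rangle\Bigr)\circ Z .
\]
The last bracket has bounded density. By \eqref{eq:beurling},
$\|\dr\partial V\|_{L^p}\leq Cp$ for $p\geq2$.

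For the volatility, split the singular integral
$\partial V(w)=-\frac1\pi\,\mathrm{p.v.}\int\widetilde m(\zeta)(\zeta-w)^{-2}dA$
at the radius $\delta(w)/2$. In the inner part subtract $\widetilde m(w)$ and
use \eqref{eq:local} with $k=1$. In the outer part use \eqref{eq:variance} and
$\delta(\zeta)\leq3|\zeta-w|$. We obtain
\[
 (\vol\partial V(w))^2\leq C+C\mathcal I(w),\qquad
 \mathcal I(w)=\int_\Omega
 \frac{\delta(\zeta)^2}{(|\zeta-w|+\delta(\zeta))^4}\,dA(\zeta).
\]
This is a Marcinkiewicz integral, and we recall its classical bound \cite{Zyg}.
Let $\mathcal M$ be the maximal operator and $p'$ the conjugate exponent. For
$\varphi\geq0$,
\[
 \int\mathcal I\varphi\,dA\leq C\int_\Omega\mathcal M\varphi\,dA
 \leq Cp\,\|\varphi\|_{L^{p'}} .
\]
Hence $\|\mathcal I\|_{L^p}\leq Cp$. We may therefore choose $\rho$ with
$\|\rho\|_{L^p(\Omega)}\leq Cp$ for all $p\geq2$, and then sum the exponential
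series.
\end{proof}

\begin{lemma}\label{lem:moment}
Consider a cutoff flow and a stopping time $\tau\leq T$. Let $a_t$ be a
continuous semimartingale in $H^4(3\D)$ with $a_0=0$. Suppose that, for
$t<\tau$ and $p\geq30$,
\begin{equation}\label{eq:hyp}
 \int_{\Omega_0}(\dr a+\vol a)^pJ\,dA
 \leq C_p\Bigl(\int_{\Omega_0}|a|^pJ\,dA+\varphi_t\Bigr),
\end{equation}
where $C_p$ is locally bounded in $p$ and $0\leq\varphi\leq C$. Then there is
$\gamma=\gamma(T,M)>0$ such that, for all stopping times $\sigma\leq\tau$,
\[
 \E\int_{\Omega_0}|a_\sigma|^{30}J_\sigma\,dA\leq C\,\Phi^\gamma,\qquad
 \Phi=\E\int_0^\tau\varphi_t\,dt .
\]
\end{lemma}

\begin{proof}
Put $C_1=2C_0$, $p(t)=30e^{C_1(T-t)}$ and
$N_t=\int_{\Omega_0}|a_t|^{p(t)}J_t\,dA$. The density of the covariation of
$|a|^p$ and $J$ is at most
\[
 \bigl(|a|^p\,\rho\circ Z+p^2|a|^{p-2}(\vol a)^2\bigr)J .
\]
By It\^o's formula, Young's inequality and \eqref{eq:hyp}, the drift density of
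$N$ is at most
\[
 C(N+\varphi)+C_1\int_{\Omega_0}
 \Bigl(|a|^p\,\frac{\rho\circ Z}{C_0}-|a|^p\log|a|^p\Bigr)J\,dA .
\]
The logarithm comes from $p'=-C_1p$. It is essential here that $C_1$ does not
depend on $p$.

For $u,v\geq0$ and $0<\epsilon\leq1$ we have
$uv-u\log u\leq u\log(1/\epsilon)+\epsilon e^v$. With
Lemma~\ref{lem:jacobian}, the drift density of $N$ is thus at most
\begin{equation}\label{eq:Ndrift}
 \bigl(C+C_1\log(1/\epsilon)\bigr)N+C\epsilon+C\varphi .
\end{equation}
Let $t_k=k/(2C_1)$, and let $n_k$ be the supremum of $\E N_\sigma$ over stopping
times $\sigma\leq\tau\wedge t_k$. Use an integrating factor in
\eqref{eq:Ndrift}, localize, and apply Fatou's lemma. This gives
\[
 n_{k+1}\leq C\epsilon^{-1/2}(n_k+\epsilon+\Phi).
\]
Choose $\epsilon=\min(1,n_k+\Phi)$, or let $\epsilon\downarrow0$ if this
vanishes. Since $n_0=0$ and $\Phi\leq CT$, induction gives
$n_k\leq C_k\Phi^{2^{-k}}$. Finally $\int_{\Omega_0}J\,dA\leq4\pi$, so H\"older's
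inequality gives $\int|a|^{30}J\,dA\leq C(N+N^{30/p(0)})$. Jensen's inequality
completes the proof.
\end{proof}

By Lemma~\ref{lem:jacobian}, the process $a=\log J$ satisfies \eqref{eq:hyp}
with $\varphi=1$. Hence every cutoff flow obeys
\begin{equation}\label{eq:UI}
 \sup_{t\leq T}\E\int_{\Omega_0}|\log J_t|^{30}J_t\,dA\leq C .
\end{equation}

\subsection{Proof of Proposition~\ref{prop:stability}}

\emph{The derivative in $s$.} Multiply the coefficients of \eqref{eq:material}
by a smooth function of $\cR$ that equals $1$ on $\cO_N$ and vanishes outside
$\cO_{N+1}$. The new coefficients have bounded derivatives of all orders in
$(\mu,s)$. So the solution has a version that is $C^1$ in $s$, with values in
$C([0,T],\cH)$. Let
\[
 \tau=\tau_N=T\wedge\inf\Bigl\{t:\sup_{s\in[0,1]}\cR(\mu^s_t)\geq N\Bigr\}.
\]
Up to time $\tau$ this version solves \eqref{eq:material} for all $s$.

Let a dot now denote $\partial_s$. Put $n=1-|\mu|^2$ and $a=\dot\mu/n$. Then
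\[
 d\dot\mu=n\bigl(d\dot\bm-2\re(\bar\mu a)\,d\bm\bigr),\qquad
 dn=-n\bigl(2\re(\bar\mu\,d\bm)+n\,d\langle\bm,\overline\bm\rangle\bigr).
\]
The drift and volatility of $\bm$ are bounded. It\^o's formula therefore gives
\begin{equation}\label{eq:adrift}
 \dr a+\vol a\leq C\bigl(|a|+\dr\dot\bm+\vol\dot\bm\bigr).
\end{equation}

Let $\chi$ be the indicator of $\{r\leq2\max(\eps,\eps')\}\subset\D$. It bounds
the explicit $s$-derivative of the cutoff. Differentiate \eqref{eq:material},
and use Lemma~\ref{lem:variation} and \eqref{eq:Aslow}. This gives
$\dr\dot\bm+\vol\dot\bm\leq C(F+\A F)\circ U$, where
\[
 F=G+\A G+\frac{|\Xi\circ f-\Xi(f(0))|}{|f-f(0)|}+\chi+|\beta|\circ U^{-1}.
\]
For $p>2$, Hardy's inequality in the plane states that
\[
 \Bigl\|\frac{\Xi-\Xi(w_0)}{|\cdot-w_0|}\Bigr\|_{L^p(\C)}
 \leq\frac p{p-2}\,\|\nabla\Xi\|_{L^p(\C)} .
\]
Together with Lemma~\ref{lem:average}, \eqref{eq:Xi} and \eqref{eq:adrift}, it
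shows that $a$ satisfies \eqref{eq:hyp} with
\[
 \varphi_t=\int_{\Omega_0}(|\beta_t|+\chi\circ U_t)\,J_t\,dA .
\]
Let $\Phi_s=\E\int_0^T\varphi_t\,dt$, computed for the untruncated flow with
parameter $s$. Lemma~\ref{lem:moment} and \eqref{eq:Xi} give
\begin{equation}\label{eq:Zdot}
 \E\|\dot Z^{(s)}_\sigma\|_\infty^{30}\leq C\Phi_s^\gamma
 \qquad\text{for all stopping times }\sigma\leq\tau_N ,
\end{equation}
with $C$ independent of $N$.

\emph{Removal of the truncation.} In this step the constants may depend on
$\eps$ and $\eps'$, but not on $N$. By \eqref{eq:Zdot},
\[
 \E\|Z^{(s)}_\tau-Z^{(s')}_\tau\|_\infty^{30}\leq C|s-s'|^{30}.
\]
Use the interpolation inequality
$\|u\|_{C^5}\leq C\|u\|_\infty^{1/2}\|u\|_{C^{10}}^{1/2}$ on $3\D$ and the
moment bounds of Lemma~\ref{lem:planar}. Since
$1-|\mu|^2=J/|\partial Z|^2$, they give
\[
 \E\,|\cR(\mu^s_\tau)-\cR(\mu^{s'}_\tau)|^4\leq C|s-s'|^2,\qquad
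 \E\,\cR(\mu^0_\tau)\leq C .
\]
By Kolmogorov's criterion, $\E\sup_s\cR(\mu^s_\tau)\leq C$. Hence
$\PP(\tau_N<T)\leq C/N$.

Stopping at a first passage time in \eqref{eq:Zdot} gives
$\PP(\sup_{t\leq\tau}\|\dot Z^{(s)}_t\|_\infty>u)\leq C\Phi_s^\gamma u^{-30}$.
Integrate in $u$ and in $s$, and let $N\to\infty$. We obtain
\begin{equation}\label{eq:stability}
 \E\sup_{t\leq T}\|Z^{(1)}_t-Z^{(0)}_t\|_\infty
 \leq C\sup_{s\in[0,1]}\Phi_s^{\gamma/30},
\end{equation}
where $C$ is again independent of the cutoffs.

\emph{Smallness of $\Phi_s$.} For $L>1$, \eqref{eq:UI} gives
\[
 \Phi_s\leq L\,\E\int_0^T\!\!\int_{\Omega_0}(|\beta_t|+\chi\circ U_t)\,dA\,dt
 +\frac C{(\log L)^{30}} .
\]
Fix $x\in\Omega_0$. By \eqref{eq:koebe} and Lemma~\ref{lem:holder} with $x_0=x$,
\begin{equation}\label{eq:inside}
 r_t(U_t(x))\geq\dist(Z_t(x),\partial\Omega_t)
 \geq H^{-1}\dist(x,\partial\Omega_0)^{1/\alpha}.
\end{equation}
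Thus $\E\,\chi(U_t(x))\to0$, uniformly in $s$ and $t$. Bounded convergence in
$x$, followed by $L\to\infty$, gives $\sup_s\Phi_s\to0$. The proposition follows
from \eqref{eq:stability}.\qed

\section{Construction and uniqueness}\label{sec:final}

We apply Proposition~\ref{prop:stability} twice. With $\beta=0$ it shows that
the autonomous flows converge. With $\eps=\eps'$ it compares them with an
arbitrary rigid solution.

\subsection{The normalized equation}

Cutoff flows fix the angle $0$, so we first put solutions in the same
normalization. Given a solution, let $\alpha_t=\Psi_t(0)$ and
$\psi_t=\Psi_t-\alpha_t$. Obtain $\hat y_t$ from $y_t$ by precomposing $h_t$ and
$f_t$ with the rotation by $\alpha_t$. Define Brownian motions $\hat W^j$ by
$\sum_je_j(\cdot+\alpha_t)\,dW^j=\sum_je_j\,d\hat W^j$. Since
$B_{\hat f_t}=B_{f_t}(\cdot+\alpha_t)$, the lift $\psi=\psi_t(\theta)$ of
$\hat h_t^{-1}\circ h_0$ solves
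\begin{equation}\label{eq:normalized}
 d\psi=\sqrt2\sum_j\bigl(e_j(\psi)-e_j(0)\bigr)d\hat W^j
 +\bigl(B_{\hat f_t}(\psi)-B_{\hat f_t}(0)\bigr)dt .
\end{equation}
Conversely, a solution of \eqref{eq:normalized} yields one of \eqref{eq:main} on
setting
\[
 \alpha_t=\sqrt2\sum_je_j(0)\hat W^j_t+\int_0^tB_{\hat f_u}(0)\,du
\]
and rotating back. The two operations are inverse to each other. They preserve
rigidity and membership in $\Y_H$. So it suffices to study
\eqref{eq:normalized}.

The coefficients satisfy
\begin{equation}\label{eq:osgood}
 \sum_j|e_j(x)-e_j(x')|^2+|x-x'|\,|B_f(x)-B_f(x')|\leq C\,\omega(|x-x'|^2),
\end{equation}
where $\omega(u)=u\log(e+1/u)$ is increasing and concave. For the first term,
split the series at frequency $1/|x-x'|$. For the second, use the log-Lipschitz
bound for $\Cau b_f$.

The next lemma is a variant of the noise reconstruction in
\cite[Lemma~4.4]{C2}.

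\begin{lemma}\label{lem:recover}
For a continuous solution of \eqref{eq:normalized}, $\hat W$ is adapted to
$\hat y$. The law of $\hat y$ determines the joint law of $(\hat y,\hat W)$.
\end{lemma}

\begin{proof}
Take a dense sequence of angles $\theta_k$. The martingale part $M^k$ of
$\psi(\theta_k)$ is an adapted functional of $\hat y$. It equals
$\int\langle s_k,d\hat W\rangle$, where
\[
 s_k(t)=\sqrt2\,\bigl(e_j(\psi_t(\theta_k))-e_j(0)\bigr)_j\in\ell^2 .
\]
If $\zeta\in\ell^2$ is orthogonal to every $s_k(t)$, then the continuous
function $\sum_j\zeta_je_j$ is constant on a dense set. It has mean zero, so
$\zeta=0$.

Given $j$ and $N$, we can therefore choose a finite rational combination
$\sum_kc_ks_k(t)$ within $1/N$ of the $j$th basis vector, with coefficients that
are Borel functions of $\psi_t$. Then $\int\sum_kc_k\,dM^k\to\hat W^j$ in $L^2$
as $N\to\infty$. These integrals are computed in the filtration of $\hat y$,
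from its law alone.
\end{proof}

\subsection{Final proof of Theorem~\ref{thm:strong}}

Take $\beta=0$ in \eqref{eq:material}. Then $Z^{(0)}=Z^\eps$ and
$Z^{(1)}=Z^{\eps'}$. By Proposition~\ref{prop:stability}, the flows $Z^\eps$
converge in probability, uniformly on $[0,T]\times\C$. The limit inherits
\eqref{eq:holder}. By the continuity used in Corollary~\ref{cor:tight}, the
triples of $Z^\eps$ converge in probability in $C([0,T],\Y)$ to an adapted
process $\hat y$, with $\hat g_t=Z_t\circ g_0$ and $\hat f_t(0)=Z_t(f_0(0))$.

The flow $Z^\eps$ satisfies Lemma~\ref{lem:boundary} with $q=b_f$ and some
Brownian family $W^\eps$. Its error term tends to zero, because
$\sup_{t\leq T}1/|f_t'(0)|$ is tight. Take a joint weak limit of the triples and
of $W^\eps$. The second component is a Brownian family in the filtration of the
pair. Each stochastic integral converges by \cite{KP}, and the tails in $j$ are
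uniformly small since $\sum_j\|e_j\|_\infty^2<\infty$. The drifts converge by
continuity of $f\mapsto B_f$. So the limit solves \eqref{eq:normalized}.

By Lemma~\ref{lem:recover}, its noise is an adapted functional of $\hat y$. It
is therefore defined on the original space and adapted to $\wn$. Rotating back
gives the required solution of \eqref{eq:main}, in its own filtration. This also
proves Theorem~\ref{thm:main}(i).\qed

\subsection{Final proof of Theorem~\ref{thm:main}}

Let $(\hat y,\hat W)$ be any solution of \eqref{eq:normalized} from $y$. Extend
$\hat W$ to a white noise $\xi$ as in \eqref{eq:noise}. Solve \eqref{eq:cutoff}
with cutoff $\phi_\eps$ and with the drift of the given solution,
$q_t=b_{\hat f_t}$. Denote the resulting objects by $y^\eps_t$, $\psi^\eps_t$,
$f^\eps_t$ and $U^\eps_t$.

\emph{Step 1: convergence of the weldings.} Equations \eqref{eq:boundary} and
\eqref{eq:normalized} now have the same noise and the same drift field. Put
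$u(t)=\E|\psi^\eps_t(\theta)-\psi_t(\theta)|^2$. The error term in
\eqref{eq:boundary} has bounded characteristics, which tend to zero in
probability by Corollary~\ref{cor:tight}. It\^o's formula, \eqref{eq:osgood} and
Jensen's inequality give
\[
 u(t)\leq C\int_0^t\omega(u(t'))\,dt'+o(1).
\]
Since $\int_{0+}du/\omega(u)=\infty$, we get $u(t)\to0$. By monotonicity in
$\theta$, $h^\eps_t\to\hat h_t$ in probability for each $t$.

The pairs $(y^\eps,\hat h)$ are tight. In any weak limit, the first component
has welding $\hat h_t$ at all times. If $y\in\Y_H$, that component remains in
$\Y_H$ by Corollary~\ref{cor:tight}. So, almost surely, every $\hat h_t$ is the
welding of a triple in $\Y_H$. Such a triple is rigid and must equal $\hat y_t$.
Thus every solution from $\Y_H$ remains in $\Y_H$ and is rigid at all times.

\emph{Step 2: convergence of the triples.} Assume from now on that the solution
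is rigid. For almost every $t$, $\hat y_t$ is almost surely rigid. For such $t$,
the two components of any weak limit of $(y^\eps_t,\hat y_t)$ have the same
welding, so they coincide. Hence $y^\eps_t\to\hat y_t$ in probability for almost
every $t$.

Together with tightness, this makes $y^\eps$ Cauchy in probability in
$C([0,T],\Y)$. The limit $y^*$ is continuous and adapted. It has welding
$\hat h_t$ at all times and equals $\hat y_t$ at almost all times. So
$(y^*,\hat W)$ solves \eqref{eq:normalized}. If $y\in\Y_H$, then $y^*=\hat y$ at
all times.

\emph{Step 3: comparison with the autonomous flow.} Let $\mu$ be the Beltrami
coefficient of the cutoff flow just constructed, and define
\[
 d\wn=\Lambda_{\mu_t}^*\,d\xi,\qquad
 \beta_t=\bar e\;\bigl(b_{\hat f_t}-b_{f^\eps_t}\bigr)\circ U^\eps_t .
\]
Then $\wn$ is a white noise and $|\beta|\leq2M_0$. Moreover $\mu$ solves
\eqref{eq:material} with $s=1$ and $\eps'=\eps$.

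Fix $x\in\Omega_0$ and a time $t$ as in Step 2. We have $f^\eps_t\to\hat f_t$
uniformly on $\overline\D$, in probability. By \eqref{eq:inside}, the points
$U^\eps_t(x)$ are therefore tight in $\D$. Also $b_{f^\eps_t}\to b_{\hat f_t}$
locally uniformly, in probability. Hence $\beta_t(x)\to0$ in probability, and
bounded convergence gives $\E\int_0^T\!\int|\beta|\,dA\,dt\to0$.

Proposition~\ref{prop:stability} shows that $Z^{(1)}-Z^{(0)}\to0$ uniformly, in
probability. The flow $Z^{(0)}$ has the law of the autonomous flow $Z^\eps$ from
$y$. So $y^*$ has the law of the normalized process constructed in the proof of
Theorem~\ref{thm:strong}. By Lemma~\ref{lem:recover}, the joint laws with the
noise agree as well. Since $T$ is arbitrary, rotating back proves (ii) and
(iii).

\emph{Step 4: continuity and the Markov property.} Let $y_n\to y$ in $\Y_H$. The
normalized processes from $y_n$ are limits of cutoff flows started in a compact
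set, so they are tight by Corollary~\ref{cor:tight}. The angles $\alpha_t$ have
bounded drift and volatility. Hence the laws $\PP_{y_n}$ are tight. We pass to
the limit in \eqref{eq:main} as in the proof of Theorem~\ref{thm:strong}. Every
limit point is a solution from $y$, so it equals $\PP_y$ by (iii).

Finally, let $\sigma$ be a finite stopping time for a solution from $\Y_H$. The
regular conditional law of the shifted process, given the past at $\sigma$, is
almost surely that of a solution from $y_\sigma\in\Y_H$. By (iii) it equals
$\PP_{y_\sigma}$. This is the strong Markov property, and (iv) is proved.\qed

\subsection{Proof of Corollary~\ref{cor:sle}}

By \cite[Propositions~4.6 and~6.4]{C2}, the stationary SLE diffusion has
continuous paths in $\Y$ and solves \eqref{eq:main}. At each fixed time its curve
is almost surely conformally removable. Conditionally on its initial triple $y$,
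it is therefore a rigid solution for $\nu^Y$-almost every $y$.
Theorem~\ref{thm:main}(ii) identifies its conditional law with $\PP_y$.

If $\kappa<4$, then $\nu^Y(\Y_H)=1$ by \cite[Lemma~7.2]{C2}. Reversibility of
$(\PP_y)_{y\in\Y_H}$ follows from that of the stationary diffusion. The
continuity of $y\mapsto\E_yF(y_t)$ is Theorem~\ref{thm:main}(iv).\qed

\begin{thebibliography}{99}\small
\bibitem{AB} L.~Ahlfors and L.~Bers, Riemann's mapping theorem for variable
metrics, \emph{Ann. of Math.} 72 (1960).
\bibitem{AM} H.~Airault and P.~Malliavin, Unitarizing probability measures for
representations of Virasoro algebra, \emph{J. Math. Pures Appl.} 80 (2001).
\bibitem{AMT10} H.~Airault, P.~Malliavin and A.~Thalmaier, Brownian measures on
Jordan--Virasoro curves associated to the Weil--Petersson metric,
\emph{J. Funct. Anal.} 259 (2010), 3037--3079.
\bibitem{AIM} K.~Astala, T.~Iwaniec and G.~Martin, \emph{Elliptic Partial
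Differential Equations and Quasiconformal Mappings in the Plane}, Princeton
University Press, 2009.
\bibitem{BJ} G.~Baverez and A.~Jego, Conformal welding and the
matter--Liouville--ghost factorisation, arXiv:2502.17076.
\bibitem{C1} C.~Cai, Closed response calculus for SLE weldings and
Weil--Petersson K\"ahler geometry, arXiv:2609.29195.
\bibitem{C2} C.~Cai, The canonical SLE-reversible Weil--Petersson response
diffusion, arXiv:2610.00407.
\bibitem{C3} C.~Cai, Weak uniqueness and autonomous approximation for the
SLE-reversible Weil--Petersson response diffusion, arXiv:2611.04417.
\bibitem{CJMO} A.~Clop, R.~Jiang, J.~Mateu and J.~Orobitg, Linear transport
equations for vector fields with subexponentially integrable divergence,
arXiv:1502.05303.
\bibitem{Des} B.~Desjardins, A few remarks on ordinary differential equations,
\emph{Comm. Partial Differential Equations} 21 (1996).
\bibitem{Dri} B.~K.~Driver, A Cameron--Martin type quasi-invariance theorem for
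Brownian motion on a compact Riemannian manifold, \emph{J. Funct. Anal.} 110
(1992).
\bibitem{F02} S.~Fang, Canonical Brownian motion on the diffeomorphism group of
the circle, \emph{J. Funct. Anal.} 196 (2002).
\bibitem{F04} S.~Fang, Solving stochastic differential equations on
$\mathrm{Homeo}(S^1)$, \emph{J. Funct. Anal.} 216 (2004).
\bibitem{JS} P.~W.~Jones and S.~K.~Smirnov, Removability theorems for Sobolev
functions and quasiconformal maps, \emph{Ark. Mat.} 38 (2000).
\bibitem{Kun} H.~Kunita, \emph{Stochastic Flows and Stochastic Differential
Equations}, Cambridge University Press, 1990.
\bibitem{KP} T.~G.~Kurtz and P.~Protter, Weak limit theorems for stochastic
integrals and stochastic differential equations, \emph{Ann. Probab.} 19 (1991).
\bibitem{Mal} P.~Malliavin, The canonic diffusion above the diffeomorphism group
of the circle, \emph{C. R. Acad. Sci. Paris S\'er. I} 329 (1999).
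\bibitem{Pom} Ch.~Pommerenke, \emph{Boundary Behaviour of Conformal Maps},
Springer, 1992.
\bibitem{Zyg} A.~Zygmund, On certain lemmas of Marcinkiewicz and Carleson,
\emph{J. Approx. Theory} 2 (1969).
\end{thebibliography}
\end{document}
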